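\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Susceptibilities of directed networks across the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The susceptibilities of the finite components and of the sets $IN$ and $OUT$ of an infinite directed network are known to diverge at the percolation point. We find how this divergence is rounded in finite directed Erd\H os-R\'enyi networks. We obtain exact formulas for every network size $N$ and prove that, in the critical window, the mean susceptibilities are asymptotic to $N^{1/3}$ times explicit scaling functions built from a deformed Airy integral. We also prove that the infinite-size laws hold as soon as $|p-p_c|N^{1/3}\to\infty$, however slowly. Together these results determine the height of the susceptibility peaks and confine the peaks to the window. Finally, for infinite uncorrelated networks with any degree distribution giving $0<p_c<1$, we show that the known ratio $3$ of the critical amplitudes is the largest possible one. Scale-free networks realize every value between $0$ and $3$.
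\end{abstract}

\maketitle

\section{Introduction}

Hyperlinks, synapses, and regulatory interactions act in one direction, so the systems built from them are described by directed networks. A large network of this kind is organized around its giant strongly connected component $G_S$. The other vertices either lead to $G_S$ (the set $IN$), are reached from it (the set $OUT$), or belong to the finite components $F$ \cite{broder,newman,dms}. Random pruning destroys $G_S$ at a critical occupation probability $p_c$. Following Ref.~\cite{timar}, Goltsev, Tim\'ar, and Mendes \cite{gtm} assigned susceptibilities $\chi_d$, $\chi_{in}$, and $\chi_{out}$ to $F$, $IN$, and $OUT$ and related them to the response of the network to added or pruned edges. For infinite uncorrelated networks with finite degree moments, they found that the susceptibilities diverge as $1/|p-p_c|$ and that the amplitude of $\chi_d$ below $p_c$ is three times that above. Their simulations of Erd\H os-R\'enyi networks showed peaks that grow with the size $N$ and are slightly displaced from one another.

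A tree-like calculation cannot describe these peaks. Near $p_c$ many strongly connected components compete to be the largest, and their loops matter. These components have size of order $N^{1/3}$ in a window of width $N^{-1/3}$ \cite{ls,coulson}, and their scaling limit was constructed by Goldschmidt and Stephenson \cite{gs}. Dovgal \emph{et al.} \cite{dovgal} expressed the probabilities of several component structures through Airy integrals. Wang and Li \cite{wang} found numerically that the critical in- and out-components have size of order $N^{2/3}$. Goltsev and Dorogovtsev \cite{gd} studied a different susceptibility, whose divergence in an infinite network is rounded by a field of observers. In undirected random graphs, the mean cluster size with the largest cluster included is known in the window \cite{js,jw}. None of these works gives the finite-size behavior of $\chi_d$, $\chi_{in}$, or $\chi_{out}$, which requires counting connected pairs inside the parts selected by the largest strongly connected component.

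In this paper we solve this problem for directed Erd\H os-R\'enyi networks. We first find exact formulas for any $N$ (Sec.~\ref{exact}). Our main result, Eqs.~(\ref{window})--(\ref{above}) in Sec.~\ref{critical}, gives the scaling functions in the window and joins them to the laws of Ref.~\cite{gtm} with no gap in between. In Sec.~\ref{ratio} we return to infinite networks and find the amplitude ratio without assuming that the higher degree moments are finite. The technical estimates are proved in the Appendices.

\section{Structure and susceptibilities of finite directed networks}
\label{structure}

Consider $N$ vertices, with each of the $N(N-1)$ directed edges present independently with probability $1-e^{-h}$. Put
\begin{equation}
\epsilon=Nh-1,\qquad \delta=h^{1/3},\qquad \lambda=\epsilon/\delta .
\end{equation}
Random pruning of edges preserves this model, and then $\epsilon=(p-p_c)/p_c+O(1/N)$. Except in Sec.~\ref{ratio}, all limits are taken with $N\to\infty$ and $\epsilon\to0$, so that $\delta\sim N^{-1/3}$. Here $\sim$ means that the ratio tends to 1. We write $P_m$ and $\langle\cdot\rangle_m$ for the network with $m$ vertices and the same $h$, and drop the index when $m=N$. The symbol $\langle X;E\rangle$ denotes the mean of $X$ times the indicator of the event $E$.

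As in the simulations of Ref.~\cite{gtm}, $G_S$ is the largest strongly connected component (SCC). To break ties, we give each SCC a \emph{rank}, equal to its size minus an independent uniform number in $(0,1)$. The largest rank is $L$, and $G_S$ is the SCC that has it. The sets $G_{in}=G_S\cup IN$ and $G_{out}=G_S\cup OUT$ consist of the vertices that reach $G_S$ and that are reached from it. The remaining vertices form $F$.

Let $C(i\to j)=1$ if $i=j$ or a directed path leads from $i$ to $j$, and $C(i\to j)=0$ otherwise. For a vertex set $A$ put $X_A=\sum_{i,j\in A}C(i\to j)$. The susceptibilities of Ref.~\cite{gtm} are
\begin{equation}
\chi_d=\frac{X_F}{|F|},\qquad \chi_{in}=\frac{X_{IN}}{|IN|},\qquad \chi_{out}=\frac{X_{OUT}}{|OUT|},
\end{equation}
with $0/0=0$. Reversing all edges shows that $\chi_{in}$ and $\chi_{out}$ have the same distribution. We denote by $O_i$ the out-component of vertex $i$, including $i$, by $s_i$ its size, and by $k_i$ the size of the SCC of $i$. We also put $T=\sum_i s_i$ and $\chi_0(m)=\langle s_1\rangle_m$.

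We will use four properties of the model.

(i) The set reached from given vertices is found by inspecting only edges that start in it. Given this set, the remaining vertices therefore form an Erd\H os-R\'enyi network, and their edges into the set are still independent. The size of the set has the same distribution as in the undirected graph \cite{karp}.

(ii) Given $G_S$, $IN$, $OUT$, and $L=\kappa$, the network on $F$ is an Erd\H os-R\'enyi network conditioned only on having all ranks below $\kappa$. The same holds for the complement of $G_{in}$, given $G_S$, $IN$, and $L$. A path between two vertices of $F$ stays in $F$.

(iii) An SCC of size $j$ has rank below $\kappa$ with probability $v_j=\min\{1,\max(0,\kappa-j+1)\}$. Given the edges, the probability of $L<\kappa$ is the product of these factors. It cannot increase when an edge or a vertex is added.

(iv) For fixed $\eta>0$, the probability that some in- or out-component exceeds $\eta N$ is exponentially small in $N$. Indeed, $s_1>m$ requires the first $m$ explored vertices to hit at least $m$ vertices. The number hit is dominated by a binomial variable with mean $N(1-e^{-hm})$, and $1-e^{-\eta}<\eta$. It follows that
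\begin{equation}
\langle\chi_d\rangle=[1+o(1)]\langle X_F\rangle/N+o(1).
\label{XF}
\end{equation}

Property (i) also gives a representation of $\langle\chi_{out}\rangle$. Delete $O_1$, and let $L'$, $k'$, and $n'$ be the values of $L$, $|G_S|$, and $|OUT|$ in what remains. Vertex 1 lies outside $G_{in}$ exactly when $L'$ exceeds all ranks in $O_1$, and then $L=L'$. In that case it belongs to $OUT$ exactly when one of the $k'+n'$ vertices of the remaining $G_{out}$ sends an edge to its SCC, and then $|OUT|=n'+s_1$. Therefore
\begin{equation}
\langle\chi_{out}\rangle=N\langle\Xi;\,1\notin G_{in}\rangle,\qquad
\Xi=\frac{s_1\,[1-e^{-hk_1(k'+n')}]}{n'+s_1},
\label{Xi}
\end{equation}
where
\begin{equation}
\Xi\le hk_1s_1\Big(1+\frac{k'}{n'+s_1}\Big)\le hk_1(s_1+k').
\label{Xibound}
\end{equation}

\section{Susceptibilities at arbitrary network size}
\label{exact}

We use the graphic generating functions of Refs.~\cite{robinson,pd}. Put $a_m=e^{hm(m-1)/2}/m!$. The generating function of a statistic $X$ is $\sum_m a_m\langle X\rangle_m z^m$. Call a vertex set \emph{closed} if no edge leaves it. Since
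\begin{equation}
a_{m+l}\binom{m+l}{l}e^{-hml}=a_ma_l,
\end{equation}
a product of two generating functions sums over all splittings of the network into a closed set and its complement. The edges into the closed set remain independent.

Fix $\kappa>0$, put $k=\lceil\kappa\rceil$, and define
\begin{equation}
D(z)=\sum_{m\ge0}a_mP_m(L<\kappa)z^m,\qquad D(0)=1 .
\end{equation}
Let $\sigma_j$ be the probability that a network on $j$ vertices is strongly connected. Every nonempty network has an SCC with no incoming edges. Inclusion-exclusion over such components gives Robinson's formula \cite{robinson,pd},
\begin{equation}
\frac1{D(z)}=\sum_{m\ge0}e^{-hm(m-1)/2}z^m\,[x^m]e^{-S(x)},\qquad
S(x)=\sum_{j=1}^{k}v_j\sigma_je^{hj(j-1)}\frac{x^j}{j!},
\label{rob}
\end{equation}
where $[x^m]$ extracts a coefficient. We now express the susceptibilities through $D$.

Add $j$ external vertices, each sending an edge to each vertex of the network with probability $1-e^{-h}$. Let $U_j(z)$ generate the event that $L<\kappa$ and the external vertices reach the whole network. In any network, the set they reach is closed, and its complement of size $m$ receives no external edge, which has probability $e^{-hjm}$. Hence
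\begin{equation}
D(z)=U_j(z)\,D(e^{-hj}z).
\label{U}
\end{equation}
Networks with $L<\kappa$ and a marked vertex that reaches every vertex and has an SCC of size $j$ are generated by
\begin{equation}
I_j(z)=v_j\,j\,a_j\sigma_jz^jU_j(z).
\end{equation}
Let $\theta=z\,d/dz$. Marking a vertex and splitting off its out-component gives $\theta D=D\sum_jI_j$. Weighting this out-component by its size shows that $\langle T;L<\kappa\rangle_m$ is generated by $D\,\theta^2\ln D$.

Now let $G_S$ have rank $\kappa$. The closed set $G_{out}$ contributes $a_k\sigma_kz^kU_k(z)$. Its complement splits into $IN$ and $F$. By reversal of edges, $IN$ contributes $U_k(z)$. The set $F$ sends no edge to $G_S$ and contributes $D(e^{-hk}z)$. Weighting $F$ by its number of connected pairs and using Eq.~(\ref{U}), we obtain
\begin{equation}
\langle X_F\rangle=\frac1{a_N}\int_0^Nd\kappa\;[z^N]\;a_k\sigma_kz^k\,U_k(z)\,D(z)\,(\theta^2\ln D)(e^{-hk}z).
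\label{exactF}
\end{equation}

To weight $OUT$ by $X_{OUT}$, mark one of its vertices and split off the out-component of that vertex, as in Eq.~(\ref{Xi}). The other $n'$ vertices of $OUT$ are generated by $U_k$. If the marked vertex has an SCC of size $j$, the connecting edge is present with probability $1-e^{-hj(k+n')}$. So the factor $U_k$ of $OUT$ is replaced by
\begin{equation}
Y(z)=\sum_{j=1}^k\big[U_k(z)-e^{-hjk}U_k(e^{-hj}z)\big]\,\theta I_j(z).
\label{Y}
\end{equation}
Let $\theta^{-1}$ divide the coefficient of $z^m$ by $m$. Then
\begin{equation}
\langle\chi_{in}\rangle=\langle\chi_{out}\rangle=\frac1{a_N}\int_0^Nd\kappa\;[z^N]\;a_k\sigma_kz^k\,D(z)\,\theta^{-1}Y(z).
\label{exactO}
\end{equation}
Equations (\ref{exactF}) and (\ref{exactO}) hold for all $N$ and $h$. Restricting the range of $\kappa$ restricts $L$ to that range. For $N=2$ they give $e^{-2h}$ and $e^{-h}(1-e^{-h})$, in agreement with direct enumeration.

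\section{Susceptibilities near the percolation point}
\label{critical}

For fixed $r$ and $j\to\infty$, the number of strongly connected networks with $j$ labeled vertices and $j+r$ edges is asymptotic to $c_r(j-1)!\,j^{3r}$ \cite{wright}. Here $c_0=1$ and $c_1=1/4$. For $r\ge1$, the number $(3r-1)!\,c_r$ is the sum of $1/|\mathrm{Aut}|$ over the strongly connected directed multigraphs with $2r$ vertices, all of total degree 3. We introduce
\begin{equation}
W(t)=\sum_{r\ge0}c_rt^{3r}
\end{equation}
and the deformed Airy integral
\begin{equation}
\Phi_t(\tau)=\frac{e^{-\gamma_E}}{2\pi i\,t}\int_{1-i\infty}^{1+i\infty}
\exp\Big[\frac{\zeta^3}{6}-\tau\zeta+\int_0^t\frac{1-W(s)e^{-s\zeta}}{s}\,ds\Big]d\zeta ,
\label{Phi}
\end{equation}
where $\gamma_E$ is Euler's constant. For large real $\tau$, put
\begin{gather}
\psi_t(\tau)=-\partial_\tau^2\ln\Phi_t(\tau),\qquad R_t(\tau,s)=\Phi_t(\tau+s)/\Phi_t(\tau),\\
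Y_t(\tau)=-\psi_t(\tau)\,\partial_\tau R_t(\tau,t)-\int_0^tW(s)\big[R_t(\tau,t)-R_t(\tau+s,t)\big]\partial_\tau R_t(\tau,s)\,ds .
\label{Yt}
\end{gather}
We write $\mathcal L^{-1}[\hat g]$ for the continuous function $g$ such that $\int_{-\infty}^{\infty}e^{-\tau u}g(u)\,du=\hat g(\tau)$ for all large $\tau$.

Our main result is the following. If $\lambda$ tends to a finite limit, also denoted by $\lambda$, then
\begin{equation}
\langle\chi_d\rangle\sim N^{1/3}f_d(\lambda),\qquad
\langle\chi_{in}\rangle=\langle\chi_{out}\rangle\sim N^{1/3}f_S(\lambda),
\label{window}
\end{equation}
with the positive continuous functions
\begin{align}
f_d(\lambda)&=e^{-\lambda^3/6}\int_0^\infty\frac{W(t)\,dt}{t}\;
\mathcal L^{-1}\Big[\frac{\Phi_t(\tau+t)\,\psi_t(\tau+t)}{\Phi_t(\tau)^2}\Big](\lambda),
\label{fd}\\
f_S(\lambda)&=e^{-\lambda^3/6}\int_0^\infty\frac{W(t)\,dt}{t}\;
\mathcal L^{-1}\Big[\frac1{\Phi_t(\tau)}\int_\tau^\infty Y_t(\tau')\,d\tau'\Big](\lambda).
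\label{fS}
\end{align}
The variable $t$ is the size of $G_S$ in units of $N^{1/3}$. If instead $|\lambda|\to\infty$ at any rate, with $\epsilon\to0$, then
\begin{align}
\langle\chi_d\rangle&\sim\frac1{|\epsilon|},&\langle\chi_{in}\rangle=\langle\chi_{out}\rangle&=O(1/|\epsilon|)&&(\lambda\to-\infty),
\label{below}\\
\langle\chi_d\rangle&\sim\frac1{3\epsilon},&\langle\chi_{in}\rangle=\langle\chi_{out}\rangle&\sim\frac1\epsilon&&(\lambda\to+\infty).
\label{above}
\end{align}
We prove the three cases in turn.

\subsection{Inside the critical window}

Let $\kappa\delta\to t\in(0,\infty)$, and put
\begin{equation}
z_\tau=h^{-1}e^{h-1-\tau\delta^2},\qquad w_j=j\,a_j\sigma_jh^{-j}.
\label{ztau}
\end{equation}
Then $e^{-hj}z_\tau=z_{\tau+j\delta}$, $\theta=-\delta^{-2}\partial_\tau$, and $w_1=\delta^{-3}$. Appendix \ref{appGF} proves the following statements. The constant $\tau_0$ in them depends only on an upper bound for $t$.

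(a) The numbers $w_j$ with $2\le j\le k$ are uniformly bounded, and $w_j\to W(s)$ if $j\delta\to s$.

(b) A multiple $\tilde\Phi(\tau)$ of $e^{-\tau/\delta}/D(z_\tau)$, with a factor independent of $\tau$, converges to $\Phi_t(\tau)>0$ with all derivatives, locally uniformly for $\tau\ge\tau_0$. Moreover, $R_t(\tau,t)\to0$ as $\tau\to\infty$.

(c) If a series $H(z)$, depending on $h$, has nonnegative coefficients and $H(z_\tau)\to\hat H(\tau)$ for $\tau>\tau_0$, then
\begin{equation}
a_N^{-1}[z^N]H(z)D(z)\to e^{-\lambda^3/6}\,\mathcal L^{-1}[\hat H/\Phi_t](\lambda).
\label{transfer}
\end{equation}

(d) The limit of $P(L<t/\delta)$ is $O(t)$ as $t\to0$.

Write $\tilde R(\tau,s)=\tilde\Phi(\tau+s)/\tilde\Phi(\tau)$. At $z=z_\tau$, Eq.~(\ref{U}) and statement (b) give
\begin{equation}
U_j=e^{j}\tilde R(\tau,j\delta),\qquad
I_j=v_jw_je^{j(h-\tau\delta^2)}\tilde R(\tau,j\delta),\qquad
\delta^4\theta^2\ln D\to\psi_t(\tau).
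\label{blocks}
\end{equation}
Also $k\,a_k\sigma_kz_\tau^k\,e^k\to W(t)$. Apply Eq.~(\ref{transfer}) to
\[
H(z)=\delta^4k\,a_k\sigma_kz^kU_k(z)\,(\theta^2\ln D)(e^{-hk}z),\qquad
\hat H(\tau)=W(t)R_t(\tau,t)\psi_t(\tau+t).
\]
Since $d\kappa/k$ becomes $dt/t$ and $N\sim\delta^{-3}$, the integrand of Eq.~(\ref{exactF}), multiplied by $\delta/N$, becomes the integrand of Eq.~(\ref{fd}).

Next consider $\delta^3e^{-k}Y(z_\tau)$. For $j=1$, the square bracket in Eq.~(\ref{Y}) equals $-e^k\delta\,[\partial_\tau R_t(\tau,t)+o(1)]$, and $\delta^4\theta I_1\to\psi_t(\tau)$. For $j\ge2$, the quantities $\delta^2\theta I_j$ are bounded and tend to $-W(s)\partial_\tau R_t(\tau,s)$ when $j\delta\to s$. These terms form a Riemann sum. Therefore
\begin{equation}
\delta^3e^{-k}Y(z_\tau)\to Y_t(\tau)
\end{equation}
locally uniformly. The integral in Eq.~(\ref{Yt}) comes from vertices of $OUT$ that lie on loops. In the window they contribute at leading order.

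We have $\theta^{-1}Y(z_\tau)=\delta^2\int_\tau^\infty Y(z_{\tau'})\,d\tau'$, and we must control the tail of this integral. The inequality (\ref{Xibound}) gives, coefficient by coefficient,
\[
\theta^{-1}Y\le h\,U_k\sum_jj\,(k+\theta)I_j .
\]
By Eq.~(\ref{blocks}), $\delta^4\sum_jj(k+\theta)I_j$ stays bounded at $z=z_\tau$, and it decreases with $\tau$. Hence $\limsup\delta e^{-k}\theta^{-1}Y(z_{\tau})$ is at most a constant times $R_t(\tau,t)$, which vanishes as $\tau\to\infty$. It follows that
\[
\delta e^{-k}\theta^{-1}Y(z_\tau)\to\int_\tau^\infty Y_t(\tau')\,d\tau' .
\]
Equation (\ref{transfer}) with $H=\delta\,k\,a_k\sigma_kz^k\theta^{-1}Y$ now turns the integrand of Eq.~(\ref{exactO}), multiplied by $\delta$, into that of Eq.~(\ref{fS}).

These limits hold along every sequence $\kappa\delta\to t$. They are therefore uniform on any interval $0<t_1\le t\le t_2$ and can be integrated over it. It remains to discard the event $\delta L\notin[t_1,t_2]$. For this we use the moment bounds (\ref{moments}) of Appendix \ref{appMom}, in which $\chi_0=O(1/\delta)$.

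By (d) and $\langle|G_S|^2\rangle=O(\delta^{-2})$, the limiting probability of this event is $O(t_1+t_2^{-2})$. Since $X_F\le T$ and $\langle T^2\rangle=O(N^2\delta^{-2})$, the Cauchy-Schwarz inequality shows that its contribution to $\delta\langle X_F\rangle/N$ vanishes as $t_1\to0$ and $t_2\to\infty$.

For $\chi_{out}$ we use Eqs.~(\ref{Xi}) and (\ref{Xibound}), condition on $O_1$, and apply property (iii). The contribution of $\delta L>t_2$ to $\delta\langle\chi_{out}\rangle$ is at most
\[
\frac{Nh\delta^2}{t_2}\big[\langle k_1s_1\rangle\langle|G_S|\rangle+\langle k_1\rangle\langle|G_S|^2\rangle\big]=O(1/t_2).
\]
For $\delta L<t_1$, separate the cases $s_1\le K\delta^{-2}$ and $s_1>K\delta^{-2}$. The contribution is at most
\[
Nh\,\delta\Big[\langle k_1\rangle\Big(\frac{t_1}{\delta}+1\Big)+\langle k_1s_1\rangle P_{N-\lfloor K\delta^{-2}\rfloor}(L<t_1/\delta)+\frac{\delta^2}{K}\langle k_1s_1^2\rangle\Big].
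\]
By (d) at $\lambda-K$, this vanishes when we take $N\to\infty$, then $t_1\to0$, and then $K\to\infty$.

Together with Eq.~(\ref{XF}), this proves Eqs.~(\ref{window})--(\ref{fS}). The functions $f_d$ and $f_S$ are continuous because the limits hold along every convergent sequence of values of $\lambda$. They are positive because their integrands are convolutions of nonzero positive measures with the function $g_t\ge0$ of Appendix \ref{appGF}, and $g_t>0$ on $(-\infty,\lambda]$ when $t$ is large.

\subsection{Below the critical window}

Let $\lambda\to-\infty$. By Eq.~(\ref{chi0}), $\langle T\rangle=N\chi_0\sim N/|\epsilon|$. We show that the pairs not counted in $X_F$ are negligible.

If the network has a cycle, every vertex of $G_{in}$ reaches a cycle. Otherwise $G_S$ is a uniformly chosen vertex. Equation (\ref{tree}) thus gives $\langle|G_{in}|\rangle\le Nh\chi_0^2+\chi_0$. A connected pair not counted in $X_F$ starts in $G_{in}$ or ends in $G_{out}$. By reversal symmetry, the Cauchy-Schwarz inequality, and Eq.~(\ref{tree}),
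\[
\langle T-X_F\rangle\le2\Big\langle\sum_{i\in G_{in}}s_i\Big\rangle
\le2\big(\langle|G_{in}|\rangle\,N\chi_0^3\big)^{1/2}=O\big(N\chi_0|\lambda|^{-3/2}\big).
\]
This proves the first part of Eq.~(\ref{below}). The second follows from Eqs.~(\ref{Xi}), (\ref{Xibound}), and (\ref{moments}).

\subsection{Above the critical window}

Let $\lambda\to+\infty$. \L uczak and Seierstad \cite{ls} proved that $|G_S|/(\epsilon^2N)\to4$ in probability. Let $E_K$ be the event that $s_1\le K/\epsilon^2$ and $O_1$ has no cycle. Appendix \ref{appSup} proves that
\begin{gather}
P(L<1/\delta)=O(e^{-\lambda/2}),\qquad P_m(L\ge1/\delta)=O(e^{-\lambda/2})\ \text{ for } mh\le1-\epsilon/2,
\label{S1}\\
\epsilon\langle k_1s_1;\,1\notin G_{in}\rangle\le1+o(1),\qquad \epsilon\langle s_1;E_K\rangle\ge1-1/K-o(1),
\label{S2}\\
|G_{in}|/(\epsilon N)\to2,\qquad |G_{out}|/(\epsilon N)\to2\quad\text{in probability}.
\label{S3}
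\end{gather}

By Eq.~(\ref{S3}), with probability tending to 1,
\begin{equation}
h\,(N-|G_{in}|)=1-\epsilon+o(\epsilon),\qquad h|F|=1-3\epsilon+o(\epsilon).
\end{equation}
This is the origin of the factor 3: removing $G_{in}$ and $G_{out}$ lowers the mean degree by $2\epsilon$ each. By Eq.~(\ref{S1}), the conditioning in property (ii) is on an event of probability $1-o(1)$. In an unconditioned network below the window, $(1-mh)T/m\to1$ in probability by Eqs.~(\ref{chi0}) and (\ref{var}). With $T'=\sum_{i\notin G_{in}}s_i$, we conclude that
\[
\epsilon T'/N\to1,\qquad \epsilon X_F/N\to1/3\qquad\text{in probability}.
\]
Equation (\ref{S2}) gives $\langle\epsilon T'/N\rangle\le1+o(1)$. The nonnegative variables $\epsilon T'/N$ therefore converge in mean and are uniformly integrable. Since $X_F\le T'$, the variables $\epsilon X_F/N$ also converge in mean. Thus $\langle\chi_d\rangle\sim1/(3\epsilon)$.

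For $\chi_{out}$ we use Eq.~(\ref{Xi}). On $E_K$ we have $k_1=1$, and only $o(\epsilon N)$ vertices are deleted. With conditional probability tending to 1, we then have $1\notin G_{in}$, $n'\sim2\epsilon N$, and $k'=o(n')$, so that $N\Xi\sim s_1$. Equation (\ref{S2}) with $K\to\infty$ gives $\liminf\epsilon\langle\chi_{out}\rangle\ge1$.

For the upper bound, by Eqs.~(\ref{Xibound}) and (\ref{S2}) it suffices to show that
\begin{equation}
\epsilon\Big\langle\frac{k_1s_1k'}{n'+s_1};\,1\notin G_{in}\Big\rangle\to0 .
\label{rest}
\end{equation}
There are three cases.

If $k'<1/\delta$, the contribution is at most $\lambda\langle k_1;L<1/\delta\rangle$. By property (iii) and the Harris inequality \cite{harris}, this is at most $\lambda\langle k_1\rangle P(L<1/\delta)$. It vanishes by Eqs.~(\ref{S1}) and (\ref{poly}).

Next let $k'\ge1/\delta$ and $n'<k'/4$. In the remaining network, each vertex outside $G_{in}$ independently receives an edge from $G_S$ with probability $1-e^{-hk'}$. Apart from the exceptional event in property (iv), $n'$ thus dominates a binomial variable with mean at least $k'/2$. So this case has probability $O(e^{-1/(16\delta)})$, while the averaged quantity is at most $N^2$.

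In the last case $k'/n'\le4$. On $E_K$ this ratio tends to zero in conditional probability, so $E_K$ contributes $o(1)$. Subtracting the two bounds in Eq.~(\ref{S2}) shows that the complement of $E_K$ contributes at most $4/K+o(1)$. This proves Eq.~(\ref{rest}), and hence Eq.~(\ref{above}).

\subsection{Height and position of the peaks}

Equations (\ref{below}) and (\ref{above}) hold however slowly $|\lambda|$ grows. They therefore give the tails of the scaling functions:
\begin{equation}
f_d\sim\frac1{|\lambda|},\quad f_S=O\Big(\frac1{|\lambda|}\Big)\quad(\lambda\to-\infty);\qquad
f_d\sim\frac1{3\lambda},\quad f_S\sim\frac1\lambda\quad(\lambda\to+\infty).
\end{equation}
They also imply that there are constants $C$ and $\epsilon_0>0$ such that each mean susceptibility is at most $C/|\epsilon|$ whenever $|\epsilon|\le\epsilon_0$ and $|\lambda|\ge1/\epsilon_0$. Otherwise some sequence would violate them. Combining this with Eq.~(\ref{window}), we obtain
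\begin{equation}
\max_{|\epsilon|\le\epsilon_0}\langle\chi_d\rangle\sim N^{1/3}\max f_d,\qquad
\max_{|\epsilon|\le\epsilon_0}\langle\chi_{out}\rangle\sim N^{1/3}\max f_S .
\end{equation}
At a peak, $\epsilon N^{1/3}$ stays bounded and approaches the set of maximum points of the corresponding function. In particular, the displacement of the peaks observed in Ref.~\cite{gtm} is $O(N^{-1/3})$.

The results also apply to the pruning of vertices, with $N$ equal to the mean number of surviving vertices. Their actual number differs from $N$ by less than $N^{3/5}$, except with a probability smaller than any power of $1/N$. Such a difference changes $\lambda$ by $o(1)$.

\section{Amplitude ratio in uncorrelated networks with arbitrary degrees}
\label{ratio}

We now consider an infinite uncorrelated network with in- and out-degrees $q_i$ and $q_o$ of common mean $\langle q\rangle$. We assume only that $\langle q\rangle<\langle q_iq_o\rangle<\infty$, so that $p_c=\langle q\rangle/\langle q_iq_o\rangle$ lies in $(0,1)$. In this section $\epsilon=p/p_c-1$. With $\Gamma(x,y)=\langle x^{q_i}y^{q_o}\rangle$, the generating function equations of Ref.~\cite{gtm} give
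\begin{equation}
\chi_d=1+\frac{p\,\Gamma_x\Gamma_y}{\Gamma\,(\langle q\rangle-p\,\Gamma_{xy})},
\label{chitree}
\end{equation}
where subscripts denote derivatives. The arguments are the smallest nonnegative solutions of $x=1-p+p\,\Gamma_y(x,1)/\langle q\rangle$ and $y=1-p+p\,\Gamma_x(1,y)/\langle q\rangle$. Below $p_c$ they are $x=y=1$. Reference \cite{gtm} expands these equations using higher degree moments, which are infinite in many scale-free networks \cite{schwartz}. In undirected networks, heavy tails are known to change the relation between the two sides of the transition \cite{janson}.

Introduce the weighted average $\langle\cdot\rangle_*=\langle q_iq_o\,\cdot\,\rangle/\langle q_iq_o\rangle$. Put $\bar x=1-x$, $\bar y=1-y$, and
\begin{equation}
\Delta(\bar x,\bar y)=1-\langle x^{q_i-1}y^{q_o-1}\rangle_* .
\end{equation}
Then $p\,\Gamma_{xy}/\langle q\rangle=(1+\epsilon)(1-\Delta)$. Above $p_c$, the equations for $x$ and $y$ take the exact form
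\begin{equation}
\frac1{\bar x}\int_0^{\bar x}\Delta(s,0)\,ds=\frac1{\bar y}\int_0^{\bar y}\Delta(0,s)\,ds=\epsilon',\qquad \epsilon'=\frac{\epsilon}{1+\epsilon}.
\label{avg}
\end{equation}
Both integrands vanish at zero and are concave. They are strictly increasing because $p_c<1$. Hence $\bar x,\bar y\to0$ as $\epsilon\to0$, and Eq.~(\ref{chitree}) gives
\begin{equation}
\rho(\epsilon)\equiv\frac{\chi_d(-\epsilon)}{\chi_d(\epsilon)}\sim\frac{\Delta(\bar x,\bar y)}{\epsilon'}-1
=\frac{\Delta(\bar x,0)+\Delta(0,\bar y)-J}{\epsilon'}-1,
\label{rho}
\end{equation}
where $J=\langle(1-x^{q_i-1})(1-y^{q_o-1})\rangle_*\ge0$. By concavity and Eq.~(\ref{avg}), each of $\Delta(\bar x,0)$ and $\Delta(0,\bar y)$ is at most $2\epsilon'$. Therefore, for every such degree distribution,
\begin{equation}
\limsup_{\epsilon\to0}\rho(\epsilon)\le3 .
\end{equation}

Suppose that $\Delta(s,0)$ and $\Delta(0,s)$ behave at small $s$ as $s^{\alpha_{in}}$ and $s^{\alpha_{out}}$, up to slowly varying factors. Equation (\ref{avg}) gives $\Delta(\bar x,0)\sim(1+\alpha_{in})\epsilon$ and $\Delta(0,\bar y)\sim(1+\alpha_{out})\epsilon$. Thus
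\begin{equation}
\rho(\epsilon)=1+\alpha_{in}+\alpha_{out}-J/\epsilon+o(1).
\end{equation}
The term $J/\epsilon$ measures how often a vertex is a hub for both incoming and outgoing edges.

If $q_i$ and $q_o$ are independent and have power-law distributions with exponents $\gamma_{in},\gamma_{out}>2$, then $\alpha=\min(\gamma-2,1)$ for each of them. Also $J=\Delta(\bar x,0)\Delta(0,\bar y)=O(\epsilon^2)$. We find
\begin{equation}
\rho\to\min(\gamma_{in},3)+\min(\gamma_{out},3)-3 .
\end{equation}
If instead $q_i=q_o$ has a power-law distribution with exponent $3<\gamma<4$, then $\alpha=\gamma-3$ and $\bar x=\bar y$. In this case $\Delta(\bar x,\bar x)=\Delta(2\bar x-\bar x^2,0)\sim2^\alpha\Delta(\bar x,0)$, and Eq.~(\ref{rho}) gives
\begin{equation}
\rho\to2^{\gamma-3}(\gamma-2)-1 .
\end{equation}
This limit takes every value in $(0,3)$. In both families $\chi_d$ still diverges as $1/|p-p_c|$, so the amplitude ratio detects structure that this exponent does not.

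\section{Conclusion}

We have found the mean susceptibilities of $F$, $IN$, and $OUT$ in directed Erd\H os-R\'enyi networks across the critical window. The divergence of the infinite network is replaced by peaks of height proportional to $N^{1/3}$, whose shapes are given by Eqs.~(\ref{fd}) and (\ref{fS}). The laws of Ref.~\cite{gtm} are the tails of these functions and hold right up to the window. For infinite uncorrelated networks, we showed that the amplitude ratio 3 is a sharp upper bound, and we found how hubs lower it.

Two questions remain open. We have not evaluated the scaling functions numerically, and we have not determined the sign of the displacement between their maxima. We also expect the same functions, up to scale factors, in other uncorrelated networks with rapidly decaying degree distributions, but our finite-size proof covers only the Erd\H os-R\'enyi case.

\appendix

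\section{Moments of the individual components}
\label{appMom}

By property (i), $\chi_0$ is the mean cluster size of the undirected random graph. It is known \cite{jl,jw} that
\begin{equation}
\chi_0\sim1/|\epsilon|\quad(\lambda\to-\infty),\qquad
\chi_0=O\big((1+\lambda^2)/\delta\big)\quad(\lambda\text{ bounded below}).
\label{chi0}
\end{equation}
We derive the other bounds by the tree-graph method \cite{an}, in a network with $m$ vertices. By the van den Berg-Kesten inequality \cite{bk}, the probability that several connections are realized by edge-disjoint paths is at most the product of their probabilities. We call these connections lines. Summing the probability of a line over either endpoint gives $\chi_0$. A line with given distinct endpoints has probability at most $\chi_0/m$.

If vertex 1 reaches two given vertices, there are three lines meeting at a branching vertex. If it reaches a cycle, there are a line to the cycle, a line along it, and a closing edge. Hence
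\begin{equation}
\langle s_1^2\rangle_m\le\chi_0^3,\qquad P_m(O_1\text{ has a cycle})\le h\chi_0^2 .
\label{tree}
\end{equation}
Next consider two connected pairs, with a path for each. Disjoint paths contribute at most $\langle T\rangle_m^2$ to $\langle T^2\rangle_m$. Otherwise, keep the first path together with the parts of the second path before its first visit and after its last visit to the first path. This gives a tree diagram of five lines, with two possible orders of the meeting points. Thus
\begin{equation}
\mathrm{Var}_m\,T\le2m\chi_0^5 .
\label{var}
\end{equation}

Now let $y\ne1$ lie in the SCC of vertex 1. Choose self-avoiding paths from 1 to $y$ and from $y$ to 1. If the return path has no interior vertex on the forward path, we have two lines. Otherwise keep only its initial part, up to the first such vertex, and its final part, from the last such vertex. We then have five lines, three of them on the forward path.

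Join $r$ further vertices of $O_1$ to this diagram one at a time, each by a path that meets the diagram only at its starting point. Each step subdivides one line and adds another. Each of the one or two retained return parts still contains a line with distinct endpoints. Bound one such line in each part by $\chi_0/m$. The other lines form a tree rooted at vertex 1, and each sums to $\chi_0$. The number of diagrams is bounded, so for $r=0,1,2$,
\begin{equation}
\langle(k_1-1)s_1^r\rangle_m\le C\chi_0^{2r}\Big(\frac{\chi_0^2}{m}+\frac{\chi_0^5}{m^2}\Big).
\label{loop}
\end{equation}
We also have $\langle|G_S|^2\rangle_m\le1+2m\langle k_1-1\rangle_m$. Below and inside the window, $\chi_0^3/N$ is bounded, and these inequalities give
\begin{equation}
\begin{gathered}
\langle k_1\rangle=O(1),\qquad\langle k_1s_1\rangle=O(\chi_0),\qquad\langle k_1s_1^2\rangle=O(\chi_0^3),\\
\langle|G_S|^2\rangle=O(\chi_0^2),\qquad\langle T^2\rangle=O(N^2\chi_0^2).
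\end{gathered}
\label{moments}
\end{equation}
Above the window they give
\begin{equation}
\langle k_1\rangle\le\lambda^{O(1)},\qquad\epsilon\langle k_1s_1\rangle\le\lambda^{O(1)} .
\label{poly}
\end{equation}

\section{Generating functions in the critical window}
\label{appGF}

Here we prove statements (a)--(d) of Sec.~\ref{critical}. Throughout, $1\le\kappa\le t_2/\delta$, and constants may depend on $t_2$.

\subsection{Weights of the strongly connected components}

We use the ear-counting bound of Ref.~\cite{coulson}. A strongly connected network with $j\ge2$ vertices and $j+r$ edges can be built from a cycle through vertex 1 by adding $r$ ears. An ear is a directed path or cycle that meets the existing part only at its ends. There are $(j-1)!$ orders in which the vertices can appear, at most $\binom{j-1+r}{r}$ choices of the lengths, and at most $j^{2r}$ choices of the ends. Summing over $r$ gives an upper bound, and counting only cycles gives a lower bound:
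\[
(1-e^{-h})^je^{-hj^2}\le\frac{\sigma_j}{(j-1)!}\le h^j(1-hj^2)^{-j}.
\]
Therefore $w_j=1+O(hj^3)$ for $2\le j\le k$. The same count shows that $c_r\le1/r!$ and dominates the sum over $r$. We can thus take the limit term by term, and $w_j\to W(s)$ when $j\delta\to s$. This is statement (a).

\subsection{The limit of $D(z)$}

Following the method of Ref.~\cite{dovgal}, we represent the factor $e^{-hm^2/2}$ in Eq.~(\ref{rob}) by a Gaussian integral. With $\xi=\tau\delta^2-3h/2$, this gives
\begin{equation}
\frac1{D(z_\tau)}=\frac{e^{[(1+\xi)^2-2]/(2h)}}{i\sqrt{2\pi h}}\int\exp\Big[\frac{Q(\omega)-\xi\omega}{h}-S_2(\omega)\Big]d\omega
\label{gauss}
\end{equation}
along any vertical line, where
\[
Q(\omega)=1-\omega+\frac{\omega^2}{2}-e^{-\omega},\qquad
S_2(\omega)=\sum_{j=2}^k\frac{v_jw_j}{j}\,e^{hj(j-1)/2-j\omega}.
\]
For $\omega_0>0$, real $y$, and $\beta=1-e^{-\omega_0}$, we have
\begin{equation}
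\mathrm{Re}\,Q(\omega_0+iy)-Q(\omega_0)=-\frac{y^2}{2}+e^{-\omega_0}(1-\cos y)\le-\frac{\beta y^2}{2},\qquad
|S_2'(\omega_0+iy)|\le\frac C\delta .
\label{dom}
\end{equation}

Take $\omega=\delta\zeta$ with $\mathrm{Re}\,\zeta=1$. Then $[Q(\omega)-\xi\omega]/h\to\zeta^3/6-\tau\zeta$. The estimates for $w_j$ give
\[
S_2(\delta\zeta)=\ln k+\gamma_E-1+\int_0^t\frac{W(s)e^{-s\zeta}-1}{s}\,ds+o(1).
\]
Put $b_m=a_mz_0^m$ and $M=\lfloor1/h\rfloor$. Stirling's formula gives $b_M\sim\sqrt{h/(2\pi)}\,e^{1/(2h)+1/2}$. The bounds (\ref{dom}) justify dominated convergence in Eq.~(\ref{gauss}), and we obtain
\begin{equation}
\tilde\Phi(\tau)\equiv\frac{b_M\,e^{-\tau/\delta}}{\delta^2D(z_\tau)}\to\Phi_t(\tau).
\label{Philim}
\end{equation}
The convergence is locally uniform in complex $\tau$, so the derivatives also converge.

So far $1/D$ has denoted the entire function in Eq.~(\ref{rob}). We must show that the series $D$ itself converges at $z_\tau$. For any real $\tau\ge\tau_0$, choose $\omega_0>0$ with $Q'(\omega_0)=\xi$. Since $Q'(\omega_0)\le\omega_0^2/2$, we have $\beta\ge\delta\sqrt{\tau_0}/2$ for small $h$. Put $\omega=\omega_0+iy\sqrt{h/\beta}$. We have $Q''(\omega_0)=\beta$ and $|Q'''|\le1$ on this line. The exponent in Eq.~(\ref{gauss}) therefore differs from its real value at $y=0$ by
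\[
-y^2/2+O\big(|y|^3(\delta/\beta)^{3/2}+|y|(\delta/\beta)^{1/2}\big).
\]
By Eq.~(\ref{dom}), the real part of this difference is at most $-y^2/2+C|y|$. For large $\tau_0$, the normalized integral over $y$ is thus close to $\sqrt{2\pi}$, uniformly in $\tau\ge\tau_0$. Hence $1/D$ is positive on $0\le z\le z_{\tau_0}$. The same estimate at fixed $\tau\ge\tau_0$ shows that the limit $\Phi_t(\tau)$ is positive. A series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem). Therefore $D(z_\tau)$ converges for $\tau\ge\tau_0$.

\subsection{Extraction of coefficients}

Let $u_m=(hm-1)/\delta$. These points have spacing $\delta^2$, and $u_N=\lambda$. With $x=\delta u_{m+1}$, we have $\ln(b_{m+1}/b_m)=x-\ln(1+x)$. Consequently $b_m/b_M\to e^{u^3/6}$ when $u_m\to u$. Since $x-\ln(1+x)\ge x^2/2$ for $-1<x\le0$, we also have $b_m/b_M\le Ce^{-|u_m|^3/7}$ for $u_m\le0$. Define $\tilde g(u_m)=(b_m/b_M)P_m(L<\kappa)$. Then
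\begin{equation}
\delta^2\sum_m\tilde g(u_m)e^{-\tau u_m}=1/\tilde\Phi(\tau),\qquad\tau\ge\tau_0 .
\label{laplace}
\end{equation}

Delete $m'-m$ random vertices from a network with $m'$ vertices. Its $G_S$ is hit with probability at most $\langle|G_S|\rangle_{m'}(m'-m)/m'$. Property (iii) and Eq.~(\ref{moments}) therefore give, on bounded intervals of $u$,
\[
0\le P_m(L<\kappa)-P_{m'}(L<\kappa)\le C(u_{m'}-u_m).
\]
So the functions $\tilde g$ are equicontinuous on bounded intervals. For $\tau>\tau_0$ we can pass to the limit in Eq.~(\ref{laplace}). The left tail is controlled by the bound on $b_m/b_M$, and the right tail by the same equation at $\tau_0$. By uniqueness of the Laplace transform, $\tilde g$ converges locally uniformly to
\[
g_t=\mathcal L^{-1}[1/\Phi_t].
\]

The function $e^{-u^3/6}g_t(u)$ is nonincreasing and not identically zero, so $g_t(u)>0$ for all sufficiently negative $u$. The probability density $\Phi_t(\tau)e^{-\tau u}g_t(u)$ therefore moves to $-\infty$ as $\tau\to\infty$. The mean of $e^{-tu}$ under this density is $1/R_t(\tau,t)$, which thus diverges. This completes statement (b).

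For statement (c), write $H(z)=\sum_lH_lz^l$, and let the measure $\mu$ have mass $H_lz_0^l$ at the point $l\delta^2$. Its Laplace transform is $H(z_\tau)$, and
\[
a_N^{-1}[z^N]H(z)D(z)=\frac{b_M}{b_N}\int\tilde g(\lambda-x)\,\mu(dx).
\]
By the continuity theorem for Laplace transforms, the finite measures $e^{-\tau x}\mu(dx)$ converge weakly for $\tau>\tau_0$. The functions $e^{\tau x}\tilde g(\lambda-x)$ converge uniformly on $x\ge0$, because of the bound on the left tail. The integral thus tends to the convolution of $g_t$ with the limit of $\mu$. This convolution is continuous and has the transform $\hat H/\Phi_t$, which proves Eq.~(\ref{transfer}).

Finally, as $t\to0$, Eq.~(\ref{Phi}) gives $t\,\Phi_t(\tau_0)\to e^{-\gamma_E}2^{1/3}\mathrm{Ai}(2^{1/3}\tau_0)>0$. Hence $\int_{\lambda-1}^{\lambda}g_t(u)\,du=O(t)$. The monotonicity of $e^{-u^3/6}g_t(u)$ then gives statement (d).

\section{Estimates above the critical window}
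\label{appSup}

\subsection{Size of the largest strongly connected component}

Take $\kappa=1/\delta$ and $\tau=\tau_0$ in Eq.~(\ref{laplace}), and keep only the terms with $\lambda-1\le u_m\le\lambda$. For these, $b_m/b_M\ge e^{\lambda^3/7}$ and $P_m(L<\kappa)\ge P(L<\kappa)$. Thus $P(L<1/\delta)\le Ce^{\tau_0\lambda-\lambda^3/7}$, which gives the first bound in Eq.~(\ref{S1}).

For the second, build $G_S$ by adding ears, and stop when it first has at least $1/\delta$ vertices. We find either a cycle of length at least $1/\delta$, or a strongly connected set of $2\le j<1/\delta$ vertices with an ear having $l\ge1/\delta-j$ new vertices. By statement (a), $\binom mj\sigma_j\le C(mh)^j/j$. For $mh\le1-\epsilon/2$, the mean number of these structures is at most
\[
\delta\sum_{l\ge1/\delta}(mh)^l+Ch\sum_{j<1/\delta}j\sum_{l\ge1/\delta-j}(mh)^{j+l}=O(e^{-\lambda/2}/\lambda).
\]

\subsection{Individual out-components}

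Compare networks with $N$ and $N-n$ vertices. Given $s_1=s$, the network on $O_1$ has the same distribution in both, up to labels. For $s,n=O(\epsilon N)$, the likelihood ratio (compare Ref.~\cite{rath}) is
\begin{equation}
\frac{P_N(s_1=s)}{P_{N-n}(s_1=s)}=e^{-hsn}\prod_{i=1}^{s-1}\frac{N-i}{N-n-i}
=\exp\Big\{\frac{sn}{N}\Big[\frac{s+n}{2N}-\epsilon+O(\epsilon^2)\Big]+O(\epsilon)\Big\}.
\label{LR}
\end{equation}
We use it with three values of $n$, rounded to integers. Fix a small $\eta>0$.

For $s\le\eta\epsilon N$, take $n=2(1-\eta)\epsilon N$. The ratio is at most $1+o(1)$, and the smaller network lies below its window. Equations (\ref{chi0}) and (\ref{loop}) bound the contribution of these $s$ to $\epsilon\langle k_1s_1\rangle$ by $1/(1-2\eta)+o(1)$.

For $\eta\epsilon N<s\le\frac32\epsilon N$, take $n=\epsilon N/4$. The ratio is $O(e^{-\eta\lambda^3/40})$, so these $s$ contribute $o(1)$ by Eq.~(\ref{poly}). Letting $\eta\to0$, we obtain
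\begin{equation}
\epsilon\langle k_1s_1;\,s_1\le\tfrac32\epsilon N\rangle\le1+o(1).
\label{small}
\end{equation}

If $s_1>\frac32\epsilon N$ and $1\notin G_{in}$, then either $L<1/\delta$ or $L'\ge1/\delta$. In the first case we use the Harris inequality. In the second we condition on $O_1$ and note that $(N-s_1)h\le1-\epsilon/2$. By Eqs.~(\ref{S1}) and (\ref{poly}), each case contributes $\epsilon\langle k_1s_1\rangle\,O(e^{-\lambda/2})=o(1)$. This proves the first bound in Eq.~(\ref{S2}).

For $s\le K/\epsilon^2$, take $n=2\epsilon N$. The ratio (\ref{LR}) tends to 1 uniformly, and $\chi_0(N-n)\sim1/\epsilon$. By Eq.~(\ref{tree}), excluding $s_1>K/\epsilon^2$ lowers $\epsilon\langle s_1\rangle_{N-n}$ by at most $1/K+o(1)$. Excluding cycles lowers it further by $O(K/\lambda^3)$. This proves the second bound in Eq.~(\ref{S2}).

\subsection{Sizes of $G_{in}$ and $G_{out}$}

Choose a random set $V$ of $\lfloor x/\epsilon\rfloor$ vertices, with $x$ fixed, and let $O_V$ be the set reached from it. With probability tending to 1, the undirected graph has one cluster of size $[2+o(1)]\epsilon N$, and all its other clusters have size $o(\epsilon N)$ \cite{bollobas,luczak}. By Eq.~(\ref{small}), the clusters of size at most $\frac32\epsilon N$ that meet $V$ have mean total size $O(\epsilon^{-2})=o(\epsilon N)$. By property (i), $|O_V|/(\epsilon N)$ therefore converges in distribution to a variable equal to 2 with probability $1-e^{-2x}$ and to 0 otherwise.

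When $|O_V|>\frac32\epsilon N$, the second bound in Eq.~(\ref{S1}) applies to the complement of $O_V$. Together with the first bound, it shows that $G_S\subset O_V$, apart from an event of probability $o(1)$. This has two consequences.

First, $G_{out}\subset O_V$. Hence $P(|G_{out}|>(2+\eta)\epsilon N)\le e^{-2x}+o(1)$.

Second, $V$ misses $G_{in}$ with probability at most $e^{-2x}+o(1)$. But $V$ misses any given set of at most $(2-\eta)\epsilon N$ vertices with probability at least $e^{-(2-\eta)x}-o(1)$. Hence $P(|G_{in}|\le(2-\eta)\epsilon N)\le e^{-\eta x}+o(1)$.

Since $x$ is arbitrary and $|G_{in}|$ and $|G_{out}|$ have the same distribution, Eq.~(\ref{S3}) follows.

\end{document}
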